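\documentclass{amsart}
\usepackage{amssymb}
\usepackage{latexsym}

\newtheorem{teor}{Theorem}[section]
\newtheorem{lema}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{remark}{Remark}[section]

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\step}[1]{\vskip 0.3cm {\em #1}\par}

\begin{document}

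\title[Ribet's isogeny for Shimura curves of discriminant $pq$]
{Ribet's isogeny for Shimura curves of discriminant $pq$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all primes $p\neq q$, we determine the group of homomorphisms from $J_0(pq)$ to the Jacobian of the Shimura curve $X_{pq}$ in terms of two Brandt lattices, with no prime inverted. For $p=2,3,5$, we show that the degree of every Ribet isogeny is a square multiple of the degree predicted by Ogg, and that his prediction fails for each of these three primes.
\end{abstract}

\maketitle

\section{Introduction}

Let $D=pq$ be a product of two different primes and let $\cO$ be a maximal order in the indefinite rational quaternion algebra of discriminant $D$. Let $X_D/\Q$ be the corresponding Shimura curve and $J_D$ its Jacobian. Ribet \cite{Ri1} proved that $J_D$ is isogenous over $\Q$ to the optimal new quotient $J_0(D)^{new}$ of $J_0(D)$. His proof compares Galois representations and does not exhibit an isogeny.

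Let $M_q$ be the numerator of $(q+1)/12$. For $p=2,3,5$, Ogg \cite{Ogg} predicted that the kernel of an isogeny $J_0(D)^{new}\to J_D$ of least degree is a cuspidal cyclic group of order $M_q$. He made a similar guess for $p=7,13$. Gonz\'alez and Rotger \cite{GR} confirmed the prediction for the three curves of genus two, $D=26,38,58$, by finding their equations. Gonz\'alez and Molina \cite{GM} treated the curves of genus three, and Klosin and Papikian \cite{KP1} the odd part of the kernel for $D=65$.

For general $D$, Helm \cite{He} described $\Hom(J_0(D)^{new},J_D)$ by means of character groups, away from the maximal ideals of the Hecke algebra which are Eisenstein or divide $6$. Yoo \cite{Yoo} found cuspidal subgroups of odd order that lie in the kernel of every isogeny. Using \cite{Ri4}, Klosin and Papikian \cite{KP2} showed that Ogg's guess fails for $D=7\cdot 701$ and $D=13\cdot 571$.

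In this paper, we determine all Ribet isogenies for all $D=pq$. Let $L_p$ be the lattice of divisors of degree zero on the supersingular points of $X_0(q)$ in characteristic $p$, and define $L_q$ symmetrically. Theorem \ref{main} states that
$$
\Hom_\Q(J_0(D)^{new},J_D)\simeq\{u:L_q\to L_p \text{ Hecke linear such that } u^t(L_p)\subseteq L_q\},
$$
where $u^t$ is the adjoint of $u$, and it gives the degree of the isogeny attached to $u$. The right hand side can be computed from Brandt matrices. There is no hypothesis on $p$ and $q$, and the Eisenstein primes and the primes $2$ and $3$ are included. The proof combines a reciprocity law between the reductions at $p$ and at $q$ with a study, by means of Heegner points, of the coverings of $X_D$ which come from its dual graphs.

For $p=2,3,5$ and $q\geq 5$, the degree turns out to be $M_q\,[L_p:u(L_q)]^2$, so Ogg's number is always a lower bound. We show that this bound is not attained, and that no isogeny has cuspidal kernel, when $D=2\cdot 431$, $3\cdot 239$ or $5\cdot 419$. In particular, the theorem of \cite{GR} does not extend to all $D=2q$. Discriminants with more than two prime factors are not covered by our method.

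\section{Toric subgroups of the Jacobian of a Shimura curve}

Put $G=\Gal(\bar\Q/\Q)$ and fix embeddings of $\bar\Q$ in $\C$ and in every $\bar\Q_v$. The letter $\ell$ denotes an arbitrary prime, and we fix a generator of $\Z_\ell(1)$.

For a semistable abelian variety $A/\Q$, let $\cX_v(A)$ be the character group of the torus of its reduction at $v$. The torsion of the corresponding torus in the rigid uniformization injects in $A(\bar\Q)$, and we call these points {\em toric at $v$}. They define a saturated sublattice $\Hom(\cX_v(A),\Z_\ell)$ of the Tate module $T_\ell A$, its {\em toric part}. If $A$ is principally polarized, the points of $A[\ell^\infty]$ orthogonal to the toric part form an $\ell$-divisible group over $\Z_v$. When the reduction is purely toric, they are exactly the toric points (cf. \cite{SGA}). A point of $A[\ell^\infty]$ is {\em connected} if it reduces to zero in the N\'eron model at $\ell$.

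The variety $J_D$ has good reduction outside $D$. At $v\mid D$ its reduction is purely toric and splits over the unramified quadratic extension. Thus, if $\ell\mid D$, connected means toric at $\ell$.

Let $\Gamma=\cO^1$ be the group of units of norm one. By the Weil pairing, a torsion point of $J_D$ is a character of $\Gamma$ that defines an unramified cyclic covering of $X_D$. The point is toric at $v$ when this covering comes from a covering of the dual graph at $v$. Let $\Sigma\subset J_D$ be the group of those characters which are trivial on a congruence subgroup. Let $C$ be the group of points of $\Sigma$ that are toric at both $p$ and $q$, and let $C_\ell$ be its $\ell$-primary part.

\begin{lema}\label{C}
The group $C$ is $G$-stable, and its order divides $6$ and is prime to $D$. If $C_\ell\neq0$, it consists of the characters of order dividing $\ell$ of $\SL_2(\Z_\ell)$ and it is not connected.
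\end{lema}

\noindent {\bf Proof.} By strong approximation, a point of $\Sigma$ is a character $\eta=\prod\eta_v$ of $\prod_v\cO_v^1$ with $\eta(-1)=1$. For $v\mid D$, the abelianization of $\cO^1_v$ is the group $\F^1_{v^2}$ of elements of norm one in $\F_{v^2}$ (cf. \cite{Rie}). For $v\nmid D$, it is generated by $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and has order $4$, $3$ or $1$ according as $v=2$, $v=3$ or $v>3$. In the case of order $4$, the image of $-1$ is nontrivial.

If $\eta$ is toric at $v\mid D$, its covering becomes trivial over Drinfeld's half plane. There the level structures prime to $v$ are constant, while the geometric monodromy group of the first Drinfeld covering is $\F^1_{v^2}$ (cf. \cite{BC}, \cite{Te}). Hence $\eta_v=1$, and $C$ lies in the group of points of $\Sigma$ of level prime to $D$. The order of this group divides $6$ and is prime to $D$. It is $G$-stable, being the kernel of the pull-back to a Shimura curve of higher level over $\Q$. As it is cyclic, $C$ is $G$-stable too.

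If $C_\ell\neq 0$ were connected, it would be of multiplicative type over $\Z_\ell$. Its covering would then extend to an \'etale covering of the smooth model of $X_D$, and would be trivial over the residue disc of an ordinary point. By Serre-Tate theory, the geometric monodromy group of such a disc is $\left(\begin{smallmatrix}1&\Z_\ell\\0&1\end{smallmatrix}\right)$. This group surjects onto the abelianization of $\SL_2(\Z_\ell)$, a contradiction. $\Box$

\vskip 0.2cm
Consider a $G$-stable subgroup of order $\ell$ of an abelian variety isogenous to $J_D$. We call it {\em deficient} if it is toric at one of the primes $p$, $q$ and, in addition, it is toric at the other one or is connected.

\begin{prop}\label{koly}
Every finite $G$-stable $\ell$-subgroup $W$ of $J_D$ contains a $G$-stable subgroup $W_0\subseteq\Sigma$ such that $W/W_0\subset J_D/W_0$ has no deficient subgroup.
\end{prop}

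\noindent {\bf Proof.} Let $N>1$ be a power of $\ell$ that kills $W$. Choose an imaginary quadratic field $E$ with unit group $\{\pm1\}$ in which $p$, $q$ and $\ell$ are inert, and an odd prime $r\nmid \ell D$ inert in $E$. Let $\tau$ be complex conjugation and let $S$ be the set of primes $s\nmid \ell Dr$ whose Frobenius in $E(J_D[N],\mu_{2N})/\Q$ is conjugate to $\tau$. Each $s\in S$ is inert in $E$ and satisfies $2N\mid s+1$. By the Eichler-Shimura relation, $T_s\in N\End(J_D)$. The letter $n$ stands for a square-free product of primes in $S$.

\step{Step 1: Kolyvagin classes.}

Fix a point of $X_D$ with complex multiplication by $\cO_E$. Replace its $r$-adic lattice by a vertex $z$ of the tree of $\PGL_2(\Q_r)$ and, for each $s\mid n$, its $s$-adic lattice by a neighbour chosen once and for all. We obtain a point $P_n(z)$. If $z$ is at distance at most $m$ from the origin, this point is defined over the ring class field $H_n$ of conductor $nr^m$. Put $H=H_1$. Then $\Gal(H_n/H)=\prod_{s\mid n}G_s$, where the inertia group $G_s=\langle\sigma_s\rangle$ is cyclic of order $s+1$. Inert primes not dividing $nr$ split completely in $H_n/E$. For $s\nmid n$ we have (cf. \cite{Gr}, \cite[\S4]{Ne})
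$$
\textstyle\sum_{\sigma\in G_s}\sigma P_{ns}(z)=T_sP_n(z),\qquad P_{ns}(z)\equiv F\,P_n(z).
$$
The congruence holds at every prime above $s$, and $F$ is the Frobenius of $\F_s$.

The pro-$r$ group $U=1+r\cO_{E,r}$ acts on $H_n$ as wild inertia at $r$, and it permutes the points $P_n(z)$ through its action on the tree. Let $e$ be the idempotent $1-(\text{average over }U)$. If $B$ is a finite $G_E$-module of $\ell$-power order which is unramified at $r$, then $eH^0(H_n,B)=0$. Hence $eH^1(H,-)$ is left exact on such modules, and $e(J_D(H_n)\otimes\Z_{(\ell)})$ is torsion free.

Given $z$ and $a\in U$, put $y_n=P_n(az)-P_n(z)$, so that $ey_n=y_n$. Let $\partial_s=\sum_{i=1}^s i\sigma_s^i$ and $\partial_n=\prod_{s\mid n}\partial_s$. We have
\begin{equation}\label{der}
(\sigma_s-1)\partial_{ns}y_{ns}=(s+1)\partial_ny_{ns}-T_s\partial_ny_n .
\end{equation}
So, for $\sigma\in G_H$, there is a unique $R_\sigma\in e(J_D(H_n)\otimes\Z_{(\ell)})$ with $NR_\sigma=(\sigma-1)\partial_ny_n$. Choose $Q_n$ with $NQ_n=\partial_ny_n$. The cocycle $\sigma\mapsto(\sigma-1)Q_n-R_\sigma$ defines a class $\kappa_n\in eH^1(H,J_D[N])$, whose restriction to $H_n$ is the Kummer class of $\partial_ny_n$. These classes have the following properties.
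\begin{enumerate}
\item[(a)] At the primes dividing $\ell D$, $\kappa_n$ is the Kummer class of a local point. At the primes not dividing $\ell Dnr$, it is unramified.
\item[(b)] At the primes above $s\mid n$, it is a homomorphism that factors through $G_s$.
\item[(c)] At every prime above $s\in S$, $s\nmid n$, we have $\kappa_{ns}(\sigma_s)=F\kappa_n(F^2)$, where $\sigma_s$ is lifted to the inertia group.
\end{enumerate}

Property (a) holds because the primes in question are respectively split and unramified in $H_n/H$. For (b), note that $G_{E_s}$ acts trivially on $J_D[N]$. The reduction of $\partial_ny_n$ is divisible by $s(s+1)/2$, and so by $N$, in $J_D(\F_{s^2})$. Thus $\kappa_n$ vanishes over the completion of $H_n$. For (c), let $y\in J_D(\F_{s^2})$ be the reduction of $\partial_ny_n$. By (\ref{der}), $\kappa_{ns}(\sigma_s)$ reduces to $(\frac{T_s}N-\frac{s+1}NF)y$. Since $F^2-1=T_sF-(s+1)$, the point $\kappa_n(F^2)$ reduces to $(\frac{T_s}NF-\frac{s+1}N)y$. As $F^2y=y$, this gives (c).

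By a {\em system} we mean a linear combination of $\Gal(H/E)$-conjugates of such families $(\kappa_n)_n$, for some $m$. Systems also satisfy (a), (b) and (c).

Let $\tilde J$ be the dual of $J_D/W$. The group $A=\ker(\tilde J\to J_D)$ is the Cartier dual of $W$ and a quotient of $J_D[N]$. Choose a minimal $G$-stable subgroup $A_0\subseteq A$ such that, for every $m$, the image of every system lies in $eH^1(H,A_0)$. We define $W_0\subseteq W$ as the annihilator of $A_0$.

\step{Step 2: There is no deficient subgroup.}

Suppose that $W_1/W_0\subseteq W/W_0$ is deficient and let $A_1\subset A_0$ be the annihilator of $W_1$. The isogeny $\psi:\tilde J/A_1\to\tilde J/A_0$ is dual to $J_D/W_0\to J_D/W_1$, and its kernel is $Z=A_0/A_1$. By minimality, some system has a nonzero image in $\prod_n eH^1(H,Z)$.

Extend scalars to a large finite field $k$. After applying an element of $k[\Gal(H/E)]$, we may assume that this image is a nonzero eigenvector for a character $\theta$, which is nontrivial on $U$. By inflation and restriction, we obtain classes $\kappa_n\in H^1(E,Z_\theta)$, where $Z_\theta=Z\otimes k(\theta^{-1})$. Fix $n$ with $\kappa_n\neq0$.

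We define local conditions $\mathcal F_w\subseteq H^1(E_w,Z_\theta)$ as follows. At $w\mid\ell D$, where $\theta$ is trivial, take the $k$-span of the Kummer image for $\psi$. At $w\mid n$, take the condition in (b). At $r$ all the cohomology vanishes. Elsewhere, take the unramified classes. Put $d_w=\dim\mathcal F_w-\dim H^0(E_w,Z_\theta)$. Then $d_\infty=-1$, and $d_w=0$ for finite $w\nmid\ell D$. For the remaining places we have:
\begin{itemize}
\item If $W_1/W_0$ is toric at $w\mid D$, then $d_w=-1$. Indeed, $\psi$ is an isomorphism on the uniformizing split tori, so it is onto on $E_w$-points and its kernel is rational.
\item If $w\mid D$ and $w\neq\ell$, then $d_w\leq\dim H^2(E_w,Z)\leq1$.
\item If $w=\ell\nmid D$, then $\ell^{d_w}$ is the order of the cokernel of $\psi$ on Lie algebras over $\cO_{E,\ell}$. Hence $d_w\leq2$. If $W_1/W_0$ is connected, then $\psi$ is \'etale and $d_w=0$.
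\end{itemize}
Since $W_1/W_0$ is deficient, $\sum_w d_w\leq-1$ in all cases. Neither $Z_\theta$ nor its Cartier dual $Z_\theta^*$ has invariants. By the Greenberg-Wiles formula \cite[\S2.3]{DDT}, there is a nonzero $c\in H^1(E,Z_\theta^*)$ orthogonal to every $\mathcal F_w$.

Let $E'=H(J_D[N],\mu_{2N})$. Some element of $U$, viewed in the inertia group at $r$, is central in $\Gal(E'/E)$ and acts on $Z_\theta$ by a scalar $\zeta\neq1$ of odd order. Therefore $\kappa_n$ restricts to a nonzero homomorphism on $G_{E'}$. Under conjugation by that element, $g\mapsto\kappa_n(g)$ and $g\mapsto\kappa_n(\tau g\tau)$ are eigenvectors with the distinct eigenvalues $\zeta$ and $\zeta^{-1}$. So their sum $g\mapsto\kappa_n((\tau g)^2)$ is a nonzero homomorphism. The same holds for $c$.

A group is not the union of two proper subgroups. Hence, by Chebotarev's theorem, there is $s\in S$, $s\nmid n$, at which both $\kappa_n$ and $c$ are unramified and nonzero. The class $\kappa_{ns}$ satisfies $\mathcal F_w$ for all $w\neq s$, and by (c) it is ramified at $s$. Thus $\kappa_{ns}\cup c$ has exactly one nonzero local invariant, which contradicts the reciprocity law of class field theory.

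\step{Step 3: The supersingular points split.}

Put $\bar A=A/A_0$ and let $\xi:\Gamma\to\bar A$ be the class of the covering of $X_D$ induced by $\tilde J/A_0\to J_D$. The points of $W_0$ are the characters that factor through $\xi$. It remains to show that $\ker\xi$ is a congruence subgroup.

Let $s\in S$, and choose a prime above $s$ whose Frobenius acts on $J_D[N]$ as $\tau$. The supersingular points of $X_D$ modulo $s$ are rational over $\F_{s^2}$. Taking one of them as a base point and pulling back $\tilde J/A_0\to J_D$, we get an $\bar A$-covering $Y\to X_D$ over $\F_{s^2}$. Let $f(x)\in\bar A$ be the Frobenius element of a supersingular point $x$. Since all the classes $\kappa_1$ vanish in $H^1(H,\bar A)$, the function $z\mapsto f(P_1(z)\bmod s)$ on the vertices of the tree is $U$-invariant.

This function is also invariant under a cocompact lattice of $\PGL_2(\Q_r)$, namely the units of the endomorphism ring of the reduced point with $r$ inverted. Its stabilizer is closed, and its Lie algebra is nonzero and normalized by a Zariski dense group. So the stabilizer is open and unbounded, and hence contains $\operatorname{PSL}_2(\Q_r)$. By strong approximation, the vertices at even distance from the origin give all the supersingular points. Therefore $f=0$.

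\step{Step 4: The covering is a congruence covering.}

Let $\pi_1,\pi_2:X_0^D(s)\to X_D$ be the degeneracy maps. Modulo $s$, the curve $X_0^D(s)$ consists of two copies of $X_D$ which meet at the supersingular points, and $(\pi_1,\pi_2)$ is $(1,F)$ on one copy and $(F,1)$ on the other (cf. \cite{Bu1}). The pull-backs of $Y$ by $\pi_1$ and by $F\pi_2$ coincide on the second copy. On the first, they are identified by the Frobenius of $Y/\F_{s^2}$, which is the identity on the supersingular fibres. So the two pull-backs are isomorphic. In characteristic zero this reads $\pi_1^*\xi=\tau\circ\pi_2^*\xi$, that is,
\begin{equation}\label{ihara}
\xi(\gamma)=\tau\,\xi(\beta^{-1}\gamma\beta)\quad\text{for $\beta\in\cO$ of norm $s$ and $\gamma\in\Gamma\cap\beta\Gamma\beta^{-1}$.}
\end{equation}

The group $\cO[1/n]^1$ acts on the product of the trees at the primes $s\mid n$, with a cube as a strict fundamental domain. It is therefore the amalgam of the stabilizers of the vertices of the cube along the stabilizers of its edges. The vertex stabilizers are groups $\beta_d\Gamma\beta_d^{-1}$, with $\beta_d$ of norm $d\mid n$. If $d$ has $i$ prime factors, consider on this group the homomorphism $\gamma\mapsto\tau^{i}\xi(\beta_d^{-1}\gamma\beta_d)$. By (\ref{ihara}), these homomorphisms agree along the edges. Thus $\xi$ extends to $\cO[1/n]^1$, compatibly with $n$, and so to $\cO[1/S]^1$.

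Finally, we use a theorem of Prasad and Rapinchuk \cite{PR} (see also \cite{Ra}): if a set $S$ of primes not dividing $D$ contains almost all the primes with a given Frobenius class in a finite Galois extension of $\Q$, then every subgroup of finite index of $\cO[1/S]^1$ is a congruence subgroup. Its hypothesis, the Margulis-Platonov conjecture, is known for quaternion algebras \cite[\S9.2]{PlR}. We conclude that $W_0\subseteq\Sigma$. $\Box$

\begin{remark}
The idea of showing that a covering is a congruence covering by means of CM points is due to Vatsal \cite{Va}, who used it for the subgroups of multiplicative type of $J_0(N)$. The derivation of (\ref{ihara}) is Ihara's \cite{Ih}. Step 2 follows the principle of Mazur and Rubin \cite{MR} that there are no Kolyvagin systems unless the core rank is positive.
\end{remark}

Let $R$ be the $\Z_\ell$-algebra generated by the operators $T_n$, $(n,\ell D)=1$, on $T_\ell J_0(D)$. It also acts on $T_\ell J_D$. It is generated by the traces $\tr(g)=g+\chi_\ell(g)g^{-1}$, $g\in G$, where $\chi_\ell$ is the cyclotomic character, and so it preserves every $G$-stable subgroup. Let $\rho_\m$ be the residual representation attached to a maximal ideal $\m$ of $R$. By semistability, either $\rho_\m$ is absolutely irreducible or its constituents are $\Z/\ell\Z$ and $\mu_\ell$. In the second case, we say that $\m$ and the $\m$-primary points are {\em Eisenstein}.

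\begin{prop}\label{eis}
Let $x\in J_D[\ell^\infty]$ be an Eisenstein point. If $x$ is toric at $p$ and all its conjugates are toric at $q$, then $x\in C_\ell$. The same holds with $p$ and $q$ interchanged.
\end{prop}

\noindent {\bf Proof.} Apply Proposition \ref{koly} to $W=\Z[G]x$. It suffices to prove that $x\in W_0$. Otherwise, some $R$-multiple $x'$ of the image of $x$ in $W/W_0$ is nonzero and killed by $\m$. The point $x'$ is toric at $p$, and $W'=\F_\ell[G]x'$ is toric at $q$. We shall find a deficient subgroup of $W'$.

If $\ell\neq p$ and $\sigma$ lies in the inertia group at $p$, then $(\sigma-1)g$ maps the rational Tate module into its toric line. So it acts on this line by its trace, and
$$(\sigma-1)gx'=(\tr(\sigma g)-\tr(g))x'=0,$$
because $\tr\equiv1+\chi_\ell \pmod\m$. Hence $W'$ is unramified outside $\ell$. If its connected subgroup $W'^0$ is zero, then $W'$ is unramified everywhere. In this case $W'=\langle x'\rangle$, which is deficient. Assume now that $W'^0\neq0$.

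If $\ell=2$, then $G$ acts on $W'$ through a $2$-group whose Frattini quotient is a quotient of $\Gal(\Q(\mu_8)/\Q)$. This $2$-group therefore equals its inertia subgroup at $2$. So $W'^0$ is $G$-stable and contains a deficient subgroup.

If $\ell$ is odd, the constituents of $W'^0$ under inertia at $\ell$ are all $\mu_\ell$, and $W'/W'^0$ is unramified at $\ell$. Hence any subquotient $0\to\Z/\ell\Z\to *\to\mu_\ell\to0$ of $W'$ splits at $\ell$. It then splits globally, because the $\chi_\ell^{-1}$-component of the $\ell$-class group of $\Q(\mu_\ell)$ is trivial by Herbrand's theorem. As $\mu_\ell$ is a constituent of $W'$, it must be a subgroup. This subgroup is connected, and so it is deficient. $\Box$

\section{Homomorphisms from $J_0(pq)$ to $J_{pq}$}

We endow the divisors on supersingular points with the pairing $(x,y)=w_x\delta_{xy}$, where $w_x=|\Aut(x)|/2$. Let $Y_p\subseteq L_p$ and $Y_q\subseteq L_q$ be the new sublattices, that is, the common kernels of the two degeneracy maps. By Deligne-Rapoport \cite{DR} and Ribet \cite[\S\S3, 4]{Ri3}, there are identifications
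\begin{equation}\label{ribet}
\cX_p(J_0(D))=L_p,\quad \cX_q(J_0(D))=L_q,\quad \cX_p(J_D)=Y_q,\quad \cX_q(J_D)=Y_p,
\end{equation}
which respect the Hecke operators and the monodromy pairings.

We say that a map is {\em Hecke linear} if it commutes with $T_n$ for $(n,D)=1$. The old eigenforms in $L_q$ have level $q$ and those in $L_p$ have level $p$. So a Hecke linear map $L_q\to L_p$ kills the old part and takes values in $Y_p$.

Every homomorphism $\phi:J_0(D)\to J_D$ factors through $J_0(D)^{new}$. Its dual $\hat\phi:J_D\to J_0(D)$ induces Hecke linear maps on character groups,
$$\phi_q:L_q\to Y_p\subseteq L_p,\qquad \phi_p:L_p\to Y_q\subseteq L_q .$$
The maps induced by $\phi$ itself are the restrictions of their adjoints. Helm's theorem, in the form quoted in \cite[\S1]{KP2}, recovers $\phi$ from its action on the character groups at $q$, once the Eisenstein ideals and those dividing $6$ are inverted. The integral statement is the following.

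\begin{teor}\label{main}
Let $p\neq q$ be any two primes and $D=pq$. Let $\cH_D$ be the group of Hecke linear maps $u:L_q\to L_p$ such that $u^t(L_p)\subseteq L_q$.
\begin{enumerate}
\item[(i)] The map $\phi\mapsto\phi_q$ is an isomorphism
$$\Hom_\Q(J_0(D)^{new},J_D)\simeq\cH_D .$$
\item[(ii)] The morphism $\phi:J_0(D)^{new}\to J_D$ attached to $u\in\cH_D$ is an isogeny if and only if $\det(uu^t\mid Y_p)\neq0$. In this case
$$\deg\phi=\det(uu^t\mid Y_p)/\delta_D,$$
where $\delta_D^2$ is the order of the intersection of the old and new subvarieties of $J_0(D)$. The points of $\ker\hat\phi$ that are toric at $q$, resp. at $p$, form a Hecke module dual to $Y_p/u(L_q)$, resp. to $Y_q/u^t(L_p)$.
\end{enumerate}
\end{teor}

\noindent {\bf Proof.} Let $\T$ be the $\Q$-algebra generated by the $T_n$, $(n,D)=1$, on the new forms. It is a product of totally real fields, its elements are self-adjoint for all our pairings, and it equals $\End_\Q(J_D)\otimes\Q$. By multiplicity one and Ribet's theorem, $Y_p\otimes\Q$, $Y_q\otimes\Q$ and $\Hom_\Q(J_0(D),J_D)\otimes\Q$ are free $\T$-modules of rank one.

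For $v\mid D$, the monodromy pairing identifies the toric part of a Tate module with $\cX_v^\#\otimes\Z_\ell$, where $\#$ denotes the dual lattice. Write $j_v$ and $j'_v$ for the resulting maps from $\cX_v\otimes\Q_\ell$ to the rational Tate modules of $J_0(D)$ and $J_D$, respectively. Then $\phi j_v=j'_v\phi_v$ and $\hat\phi j'_v=j_v\phi_v^t$. We denote the Weil pairings by $\langle\ ,\ \rangle$.

\step{Step 1: A reciprocity law.}

Both $\phi\mapsto\phi_q$ and $\phi\mapsto\phi_p^t$ are $\T$-linear isomorphisms from $\Hom_\Q(J_0(D),J_D)\otimes\Q$ onto $\cH_D\otimes\Q$. Hence there is $\epsilon\in\T^*$ such that
\begin{equation}\label{eps}
\phi_p^t=\epsilon\,\phi_q\quad\text{for all }\phi .
\end{equation}
The element $\phi\hat\phi\in\T$ acts as $\phi_q\phi_q^t$ on $Y_p$. It acts as $\phi_p\phi_p^t$ on $Y_q$, and therefore as $\phi_p^t\phi_p$ on $Y_p$. It follows that $\epsilon^2=1$.

Let $x\in L_p\otimes\Q_\ell$ and $y\in L_q\otimes\Q_\ell$ have new projections $\bar x$ and $\bar y$. We claim that
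\begin{equation}\label{rec}
\langle j_px,\;g\,j_qy\rangle=\langle\epsilon\, j'_p\bar y,\;g\,j'_q\bar x\rangle\quad\text{for all }g\in G .
\end{equation}
Comparing eigenvalues, we see that the left hand side only depends on $\bar x$ and $\bar y$. Take an isogeny $\phi$ and put $b(x_1,x_2)=\langle j_px_1,gj_q\phi_px_2\rangle$ on $Y_p\otimes\Q_\ell$. This form is symmetric, since the elements of $\T$ are self-adjoint for it and the module has rank one. Write $\bar y=\phi_px_1$. The left hand side of (\ref{rec}) is $b(\bar x,x_1)$. By (\ref{eps}), the right hand side is $\langle j_px_1,gj_q\epsilon\phi_q^t\bar x\rangle=b(x_1,\bar x)$. This proves the claim.

As $Y_v$ is saturated, $L_v^\#$ projects onto $Y_v^\#$. Hence (\ref{rec}) has the following consequence, which also holds with $p$ and $q$ interchanged.
\begin{enumerate}
\item[$(*)$] If $t$ lies in the toric part at $p$ of $T_\ell J_D$, then the image of $\epsilon t$ in $J_D[\ell^\infty]$ is toric at $p$, and all its conjugates are toric at $q$.
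\end{enumerate}
In the next two steps we prove that $\epsilon$ preserves every $T_\ell J_D$, that is, $\epsilon\in\Aut(J_D)$.

\step{Step 2: Maximal ideals which are not Eisenstein.}

An absolutely irreducible $\rho_\m$ cannot come from a finite flat group scheme over $\Z$, by \cite{Ta} if $\ell=2$ and by \cite{Kh} otherwise. By symmetry, assume that it is not finite at $p$. A $G$-stable subgroup orthogonal to the toric part at $p$ is finite at $p$. So the $\m$-components of $T_\ell J_0(D)$ and $T_\ell J_D$ are generated, as $G$-modules, by their toric parts at $p$. Moreover, $\m$ does not occur in level $q$, and so $L_q$ and $Y_q$ have the same $\m$-component.

Let $y$ lie in the $\m$-component of $Y_q^\#\otimes\Z_\ell$. By (\ref{rec}),
$$\langle j_px,\,gj_q\epsilon y\rangle=\langle j'_py,\,gj'_q\bar x\rangle\in\Z_\ell$$
for all $x\in L_p^\#$ and $g\in G$. Hence $j_q\epsilon y\in T_\ell J_0(D)$, that is, $\epsilon y\in Y_q^\#\otimes\Z_\ell$. Thus $\epsilon$ preserves the toric part at $p$ of the $\m$-component of $T_\ell J_D$, and therefore the whole component.

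\step{Step 3: The Eisenstein ideal.}

Let $T$ be the Eisenstein component of $T_\ell J_D$ and let $T^p$, $T^q$ be its toric parts. We first show that $\epsilon T^p\subseteq T$. If $C_\ell=0$, this follows from $(*)$ and Proposition \ref{eis}.

Assume that $C_\ell\neq0$, so that $\ell\in\{2,3\}$ and $\ell\nmid D$. Add to $X_0(D)$ and to $X_D$ the level structure given by a subgroup of index $\ell$ of $\GL_2(\F_\ell)$. This subgroup contains the scalars and has surjective determinant. So we get geometrically connected coverings of degree $\ell$ over $\Q$, with self-adjoint Hecke operators. Let $\pi:X^\dagger\to X_D$ be the second covering and $J^\dagger$ the Jacobian of $X^\dagger$.

Step 1 applies to this pair of curves, with $D$-new forms in place of new forms. Indeed, the permutation representation of $\GL_2(\F_\ell)$ on the $\ell$ cosets is the sum of the trivial representation and an irreducible cuspidal one, so multiplicity one still holds for the $D$-new forms. Also, the identifications (\ref{ribet}) come from describing the supersingular points and the edges of the \v{C}erednik-Drinfeld graph by the same adelic double cosets. They are therefore valid at this level, and compatible with the change of level (cf. \cite{BC}, \cite{DR}, \cite[\S4]{Ri3}). We obtain an element $\epsilon^\dagger$ which satisfies $(*)$ on $J^\dagger$. Applying (\ref{eps}) to the morphisms that factor through $J_0(D)\to J_D$, we see that $\pi_*\epsilon^\dagger=\epsilon\pi_*$.

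By Lemma \ref{C}, $\pi$ is geometrically the unramified cyclic covering defined by $C_\ell$. Its Galois group $\Delta$ is defined over $\Q(\mu_\ell)$. The kernel of $\pi^*$ is $C_\ell$ and, as $\Delta$ is cyclic, every $\Delta$-invariant torsion point of $J^\dagger$ lies in the image of $\pi^*$. Since $C_\ell$ is toric at $v\mid D$, the map $\pi$ induces an unramified covering of dual graphs. The trace on their $1$-cochains is onto, so $\pi_*$ is onto on toric parts. In particular, a point $x\in J_D[\ell^\infty]$ is toric at $v$ if and only if $\pi^*x$ is.

Consider the Eisenstein points of $J^\dagger[\ell^\infty]$ that are toric at $p$ and have all their conjugates toric at $q$. They form a $\Delta$-stable $\ell$-group, because for $\ell\leq3$ the Eisenstein component is the largest submodule on which $G_{\Q(\mu_\ell)}$ acts unipotently. By the previous paragraph and Proposition \ref{eis}, the $\Delta$-invariant points of this group lie in $\pi^*C_\ell=0$. Hence the group is zero. By $(*)$, $\epsilon^\dagger$ preserves the Eisenstein toric part at $p$ of $T_\ell J^\dagger$. Applying $\pi_*$, we get $\epsilon T^p\subseteq T$.

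Thus, in all cases, $\epsilon$ preserves $T^p$ and likewise $T^q$. So it preserves the $G$-module $\Lambda$ that they generate. By Proposition \ref{eis}, the Eisenstein points orthogonal to $\Lambda$ lie in $C_\ell$, and so $T/\Lambda$ is cyclic. Its quotient $T/(T\cap\epsilon T)$ carries the perfect alternating pairing $(a,b)\mapsto\langle a,\epsilon b\rangle\in\Q_\ell/\Z_\ell$. A cyclic group with such a pairing is trivial. Hence $\epsilon T=T$.

\step{Step 4: Proof of (i).}

We now know that $\epsilon$ preserves $Y_p$ and $Y_q$. If $\phi$ is a homomorphism, then $\phi_q^t=\epsilon\phi_p$ is integral, and so $\phi_q\in\cH_D$.

Conversely, let $u\in\cH_D$ and let $\phi\in\Hom_\Q(J_0(D),J_D)\otimes\Q$ satisfy $\phi_q=u$. By (\ref{eps}), the maps $\phi_v$ and $\phi_v^t$ are integral for $v=p,q$. So both $\phi$ and $\hat\phi$ send toric parts into toric parts. Let $Q$ be the image of $\phi(T_\ell J_0(D))$ in $J_D[\ell^\infty]$; we must show that $Q=0$. The group $Q$ is $G$-stable. It is toric at $p$ and at $q$, by the property of $\hat\phi$. Hence it is Eisenstein, as in Step 2, and $Q\subseteq C_\ell$ by Proposition \ref{eis}.

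Suppose that $Q\neq0$. By Lemma \ref{C}, $Q$ has order $\ell\nmid D$ and $J_D\to J_D/Q$ is \'etale on N\'eron models over $\Z$. A multiple of $\phi$ by an integer prime to $\ell$ is a homomorphism $J_0(D)\to J_D/Q$. Pull back $J_D\to J_D/Q$ to $X_0(D)$, with $\infty$ as base point. We obtain a geometrically connected unramified cyclic covering $X'\to X_0(D)$ of degree $\ell$. It extends to an \'etale scheme over the smooth locus of $X_0(D)_{/\Z}$, with a section above $\infty$. Hence the functions on $X'$ that are integral over $\Z[j]$ have Fourier expansions with coefficients in $\Z$.

By the unbounded denominators theorem \cite{CDT}, a modular form for a subgroup of finite index of $\SL_2(\Z)$ with integral Fourier coefficients is modular for a congruence subgroup. So $X'$ is a congruence covering. As it is unramified at the cusps, it is a subcovering of $X_1(D)\to X_0(D)$. It is thus given by a nontrivial Dirichlet character, say ramified at $p$. On a component of the reduction at $p$, it is then ramified at the supersingular points, by Igusa's theorem.

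On the other hand, the class $T_\ell J_0(D)\to Q$ of this covering kills the toric part at $p$, by the property of $\phi$. This means that $X'$ extends to an \'etale covering of the semistable model over $\bar\Z_p$, a contradiction. Hence $Q=0$ for all $\ell$, and $\phi$ is a homomorphism.

\step{Step 5: Proof of (ii).}

The endomorphism $\phi\hat\phi\in\T$ acts as $uu^t$ on $Y_p$, so its degree is $\det(uu^t\mid Y_p)^2$. It is the composition of $\hat\phi$, the map of degree $\delta_D^2$ from the new subvariety to the new quotient, and $\phi$. This gives the degree. The points of $\ker\hat\phi$ toric at $v$ form the kernel of the map of tori with character map $\phi_v$. Since $\phi_q=u$ and $\phi_p=\epsilon u^t$, the last assertion follows. $\Box$

\begin{remark}
The unbounded denominators theorem has also been applied to the torsion of modular Jacobians in \cite{NN}.
\end{remark}

\section{Degrees of Ribet isogenies and Ogg's prediction}

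Let now $p\in\{2,3,5,7,13\}$ and $q\geq5$. Then $J_0(p)=0$ and $Y_p=L_p$. Let $\pi_1,\pi_2:X_0(D)\to X_0(q)$ be the degeneracy maps and let $\bar L_q$ be the orthogonal projection of $L_q$ to $Y_q\otimes\Q$. For a prime $v$, let $n_v$ be the numerator of $(v-1)/12$. By \cite{Ri2}, the kernel of $(\pi_1^*,\pi_2^*):J_0(q)^2\to J_0(D)$ is a copy of the Shimura subgroup of $J_0(q)$, which is of multiplicative type and has order $n_q$.

\begin{prop}\label{deg}
The isogeny attached to $u\in\cH_D$ has degree $[L_p:u(L_q)]^2\,M_q/M_p$. In particular, for $p=2,3,5$, every Ribet isogeny has degree $M_q$ times a square, and there is one of degree $M_q$ if and only if some $u\in\cH_D$ is surjective.
\end{prop}

\noindent {\bf Proof.} Let $L=\cX_q(J_0(q))$, a lattice of discriminant $n_q$, and put $d=\det((p+1)^2-T_p^2\mid L)$. The pull-back to $J_0(q)^2$ of the polarization of $J_0(D)$ has matrix $\left(\begin{smallmatrix}p+1&T_p\\T_p&p+1\end{smallmatrix}\right)$. Hence $\delta_D=d/n_q$, and $\pi_1^*L+\pi_2^*L$ has discriminant $n_q^2d$.

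We claim that this lattice has index $n_q$ in its saturation in $L_q$. View a divisor $a$ as the function $x\mapsto(a,x)$ on the supersingular points, so that $\pi_i^*$ is the pull-back of functions. Suppose that $a,b\in L\otimes\Q$ and $\pi_1^*a+\pi_2^*b\in L_q$. Since the dual graph of $X_D$ at $p$ is connected, $a\equiv c$ and $b\equiv-c \pmod\Z$ for a constant $c$. In level one the weights $w_x$ are pairwise coprime, and their product is the denominator of $\sum1/w_x=(q-1)/12$. It follows that $c$ determines $a$ modulo $L$, and that the possible values of $c$ form $n_q^{-1}\Z/\Z$. Conversely, $\pi_1^*a-\pi_2^*a\in L_q$ for every such $a$, because $\pi_1(x)=\pi_2(x)$ whenever $w_x>1$. This proves the claim.

Consequently $\disc\bar L_q=\disc L_q/d$, and Theorem \ref{main} gives
$$\deg\phi=[L_p:u(L_q)]^2\;n_q\,\disc L_p/\disc L_q .$$
Now $\disc L_q=(\sum1/w_x)\prod w_x$, where $\sum1/w_x=(q-1)(p+1)/12$. There are $\frac12(1-(\frac{-4}q))(1+(\frac{-4}p))$ points of weight $2$ and $\frac12(1-(\frac{-3}q))(1+(\frac{-3}p))$ of weight $3$, and the others have weight $1$. The same holds for $L_p$ with $p$ and $q$ interchanged. Hence $\disc L_p/\disc L_q=h(q)/h(p)$, where
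$$h(v)=\frac{v+1}{v-1}\,2^{(\frac{-4}v)}\,3^{(\frac{-3}v)}=\frac{M_v}{n_v}.$$
As $n_p=1$, the formula follows. The last assertion is then a consequence of Theorem \ref{main} (i) and $M_2=M_3=M_5=1$. $\Box$

\begin{remark}
The isogenies of \cite{GR} for $D=26,38,58$ have degrees $7,5,5$, which equal $M_q$. Those of \cite{GM} for $D=57$ and $69$ have degrees $20$ and $8$ (cf. the table in \cite{Yoo}), which equal $4M_q$.
\end{remark}

\begin{teor}\label{counter}
Let $K$ be a cubic field of discriminant $-q$ in which $p$ splits completely. If $p$ is odd, assume that $2$ does not split completely in $K$. Let $V$ be the representation of $G$ on $\F_2^2$ cut out by the Galois closure of $K$. Then $V$ is a constituent of the kernel of every isogeny $J_0(D)^{new}\to J_D$ over $\Q$, and the index $[L_p:u(L_q)]$ is even. In particular, no such kernel is cuspidal. The following table gives examples.
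$$
\begin{array}{|c|c|c|c|}
\hline
D=p\cdot q & K & M_q & \text{all degrees are multiples of}\\
\hline
862=2\cdot431 & x^3-x-8 & 36 & 144\\
\hline
717=3\cdot239 & x^3-x-3 & 20 & 80\\
\hline
2095=5\cdot419 & x^3-4x+5 & 35 & 140\\
\hline
\end{array}
$$
\end{teor}

\noindent {\bf Proof.} We compare the numbers of generators of $\bar L_q$ and $L_p$ at a maximal ideal attached to $V$.

\step{Step 1: The maximal ideal.}

Multiply the newform of weight one attached to $K$ by the theta series of the ring of integers of $\Q(\sqrt{-q})$, which is congruent to $1$ modulo $2$. The product lies in $S_2(\Gamma_0(q))$. So the Hecke ring of $J_0(q)$ has a maximal ideal $\m$, with residue field $k$ of characteristic $2$, whose representation is $V_k=V\otimes k$. It contains $T_p+p+1$. For odd $p$, this is the trace of the trivial Frobenius element. For $p=2$, the eigenvalue of $T_2$ is a root of the Hecke polynomial $(X-1)^2$ of the form of weight one.

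Put $\iota=\pi_1^*+\pi_2^*$. The group $\iota J_0(q)[\m]$ is killed by $\pi_{1*}$ and $\pi_{2*}$. Neither the Shimura subgroup nor its dual has $V$ as a constituent. Hence $\iota$ embeds $J_0(q)[\m]$ in the new subvariety $J_{new}$ of $J_0(D)$. The image is fixed by the Atkin-Lehner involution $\omega_p$, and $U_p=-\omega_p$ on $J_{new}$. So its annihilator $\M$ in the Hecke ring of level $D$ is a maximal ideal with residue field $k$.

By \cite{BLR}, $J_{new}[\M]\simeq V_k^{\,\mu}$ for some $\mu\geq1$. The inertia group at $q$ fixes only a line of $V$, and it fixes the toric subgroup $\Hom(\bar L_q/\M\bar L_q,\mu_2)$. Hence
$$\dim_k\bar L_q/\M\bar L_q\leq\mu .$$
The space $L_p/\M L_p$ is dual to the group of points of $J_0(D)[\M]$ that are toric at $p$. We shall prove that its dimension exceeds $\mu$.

The identity component of $J_0(D)$ modulo $p$ is an extension of $J_0(q)^2$ by a torus. We may choose coordinates on $J_0(q)^2$ such that
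$$\omega_p(x,y)=(y,x),\qquad\pi_{1*}(x,y)=x+Fy,\qquad\pi_1^*z=(z,F'z),$$
where $F$ is the Frobenius and $F'$ the Verschiebung (cf. \cite{DR}).

\step{Step 2: The case of odd $p$.}

The Frobenius at $2$ is not scalar on $V$, so $\mu=1$ by Buzzard's multiplicity one theorem \cite[Theorem 6.1]{Bu2}. On $J_0(q)[\m]$ we have $F=F'=1$. Thus $\iota z$ has image $(z+F'z,z+F'z)=0$ in $J_0(q)^2$ and is toric. Hence $\dim_kL_p/\M L_p\geq2$.

\step{Step 3: The case $p=2$.}

Now $V$ comes from weight one and the Frobenius at $2$ is scalar. By a theorem of Wiese \cite[Corollary 4.4]{Wi}, its multiplicity in $J_1(q)$ is greater than one. The degree $(q-1)/2$ of $X_1(q)\to X_0(q)$ is odd, so the same holds for $J_0(q)$; for $q=431$ this was found by Kilford \cite{Ki}. Therefore $\mu\geq2$.

The points of $J_{new}[\M]$ are rational over $\Q_2$. They reduce to the identity component, since the component group is Eisenstein \cite[\S3]{Ri3}. Let $(x,y)$ be the image of one of them in $J_0(q)^2$. It is fixed by $\omega_2$ and killed by $\pi_{1*}$, so $x=y=Fx$. Then $T_2x=Fx+F'Fx=x$, and so $x\in J_0(q)(\bar\F_2)[\m]$. This space has dimension at most one, by the $q$-expansion principle \cite[II.14]{Ma}. Hence the points of $J_{new}[\M]$ with trivial image form a subspace of dimension at least $2\mu-1$.

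These points are connected, since a torus has no points of order $2$ in characteristic $2$. Let $\mathcal G$ be the connected $2$-divisible group of $J_0(D)$ over $\Z_2$ and $\mathcal G^t$ its toric subgroup. The map from $\mathcal G/\mathcal G^t$ to the connected $2$-divisible group of $J_0(q)^2$ induced by $(\pi_{1*},\pi_{2*})$ reduces to $\left(\begin{smallmatrix}1&F\\F&1\end{smallmatrix}\right)$, so it is an isomorphism. Thus every connected point of $J_{new}[\M]$ is toric, and $\dim_kL_2/\M L_2\geq2\mu-1>\mu$.

\step{Step 4: Conclusion.}

Every $u\in\cH_D$ factors through $\bar L_q$ and is $\T$-linear, so it commutes with the whole Hecke ring of level $D$. By the previous steps, $\M$ lies in the support of $L_p/u(L_q)$. Hence the index is even. By Theorem \ref{main} (ii), $V$ is a constituent of $\ker\hat\phi$, and therefore of its Cartier dual $\ker\phi$. The cusps of $X_0(D)$ are rational, so $\ker\phi$ is not cuspidal.

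The polynomials in the table are irreducible, with discriminants $-4\cdot431$, $-239$ and $-419$. By Hensel's lemma, the first one has three roots in $\Z_2$, congruent to $0$, $1$ and $-1$ modulo $4$. So $2$ splits completely and the field has discriminant $-431$. The other two split modulo $3$ and modulo $5$ respectively, and neither splits modulo $2$. The last column follows from Proposition \ref{deg}. $\Box$

\begin{remark}
Step 2 is Ribet's mechanism \cite{Ri4}, which was used in \cite{KP2} in residual characteristic $\ell=3$. It requires $p\equiv1\pmod\ell$ and so is not available for $p=2$. In that case, Step 3 shows that $V$ occurs in $J_{2q}[\M]$ with multiplicity at least three.
\end{remark}

\end{document}
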